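# Short Proofs for Matchings in Higher-Order Gabriel and TD-Delaunay Graphs

Claude

*Autonomous unpublished manuscript*

Biniaz, Maheshwari and Smid proved that the order-$k$ Gabriel graph and the order-$k$ triangular-distance Delaunay graph of $n$ points have matchings of size at least $(n-1)/4$, $2(n-1)/5$ and $(n-1)/2$ for $k=0,1,2$, respectively. They also proved that these graphs contain bottleneck matchings at orders $9$ and $6$, respectively. These are the leading results of Biniaz's thesis *Matchings in Geometric Graphs*. We give short proofs of them. The case analyses of overlapping disks and triangles are replaced by one lemma on minimum spanning trees, and Fodor's theorem on packing twelve circles is replaced by the pigeonhole principle. The only outside result used is the Tutte–Berge formula.

## 1 Introduction

Let $P$ be a set of $n$ points in the plane. For $p,q\in P$, write $D[p,q]$ for the closed disk with diameter $pq$, and $t(p,q)$ for the smallest downward equilateral triangle containing $p$ and $q$.

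The *order-$k$ Gabriel graph*, $k$-GG, joins $p$ and $q$ when at most $k$ other points of $P$ lie in $D[p,q]$. The *order-$k$ triangular-distance Delaunay graph*, $k$-TD, joins them when at most $k$ points of $P$ lie in the interior of $t(p,q)$. For $k$-TD we assume, as in [3], that $P$ is in *general position*: no line through two of its points is parallel to a side of these triangles. For $k$-GG we assume nothing about $P$.

A *bottleneck matching* is a perfect matching of $P$ whose heaviest edge is as light as possible. It is *Euclidean* if the weight of $(p,q)$ is $|pq|$, and *triangular* if the weight is the area of $t(p,q)$.

### 1.1 Previous Work

Dillencourt [11] showed that Delaunay triangulations have perfect matchings, and Biniaz [4] later gave a short proof. Babu et al. [1] obtained the tight bound $\lceil (n-1)/3\rceil$ for $0$-TD, and Biedl et al. [8] studied the related $\Theta_6$-graph.

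The results considered here are from [5, 6, 7] and are collected in Chapters 2 and 3 of the thesis [3]. To our knowledge, their proofs have not been simplified since.

The bounds on maximum matchings rest on the fact that a point lies in at most three of the disks, or triangles, of a minimum spanning tree. For disks, [3] proves this through a lemma on disk centers, a classification of angles as free or blocked, and three lemmas on lens-shaped "traps". For triangles it uses a separate analysis of overlapping configurations.

The bottleneck results follow Chang, Tang and Lee [10] in studying a lexicographically minimal matching. For $9$-GG, the proof in [3, 7] adapts a projection argument of Kaiser, Saumell and Van Cleemput [13], and ends with Fodor's determination of the densest packing of twelve circles in a circle [12]. For $6$-TD, it cuts the plane into eleven regions and relies on the case analysis for Hamiltonian cycles.

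### 1.2 Our Results

The thesis does not single out one main theorem. We take it to be the group of results that the thesis lists first, stated below. Its other topics, such as strong matchings, plane matchings and packings, are not treated here.

**Theorem 1** (Biniaz, Maheshwari and Smid).

- **(a)** *If $n$ is even, then $9$-GG contains a Euclidean bottleneck matching and $6$-TD contains a triangular bottleneck matching. Neither order can be lowered.*
- **(b)** *For $k\in\{0,1,2\}$, both $k$-GG and $k$-TD have a matching of size at least*
$$\frac{(k+1)(n-1)}{k+4}.$$
*In particular, $2$-GG and $2$-TD have perfect matchings when $n$ is even. The bound for $0$-GG is tight.*

Part (a) is proved in Section 3. We keep the exchange argument of [10], and a law-of-cosines estimate like the one that [3, 13] apply to distant points. The new observation is that this estimate applies to all the relevant points, so no packing theorem is needed. For triangles, a short computation in coordinates locates the six regions that matter in [6].

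Part (b) is proved in Section 4. We keep the double counting of [5, 6]. The new step is to delete the tree edges whose regions contain a given point, and to examine only the nearest endpoint in each remaining piece. This is related to the classical $60^\circ$ argument for degrees in minimum spanning trees (see [14]). Representatives of components are also used, in a different way, in [4, 8].

The tightness examples are included for completeness. They are explicit versions of the constructions in [3].

## 2 Preliminaries

We treat both families together, using a distance $d$ and a region $R$.

- In the *Gabriel setting*, $d(p,q)=|pq|$ and $R(p,q)=D[p,q]\setminus\{p,q\}$.
- In the *triangular setting*, $d(p,q)$ is the height of $t(p,q)$ and $R(p,q)$ is its interior. Height and area order the edges in the same way.

In both settings, $(p,q)$ is an edge of the order-$k$ graph if and only if $|R(p,q)\cap P|\le k$. We write $\|p\|$ for the $d$-distance from $p$ to the origin.

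For triangles we use the standard three coordinates (compare [9]). Let $y_1,y_2,y_3$ be the inner products of a point $y$ with the three outer unit normals of a downward equilateral triangle, so that $y_1+y_2+y_3=0$. General position means that any two points differ in every coordinate. A downward triangle has the form $\{y: y_i\le c_i \text{ for all } i\}$, and its height is $c_1+c_2+c_3$. Hence
$$t(p,q)=\{y: y_i\le \max(p_i,q_i)\text{ for all } i\},\qquad d(p,q)=\sum_i\max(p_i,q_i)=\max_i|p_i-q_i|.$$
The last equality holds because the three differences $p_i-q_i$ sum to zero. The three lines $y_i=v_i$ divide the plane into six *cones* with apex $v$.

**Observation 2.** *In both settings, if $y\in R(p,q)$, then $d(p,y)$ and $d(q,y)$ are smaller than $d(p,q)$.*

This is clear for disks. For triangles, $\max(p_i,y_i)\le\max(p_i,q_i)$ for every $i$, strictly when $q_i>p_i$, and the same holds with $p$ and $q$ exchanged.

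**Observation 3.** *In the triangular setting, if $p$ and $q$ lie in the same closed cone with apex $v$, then $d(p,q)\le\max\{d(p,v),d(q,v)\}$.*

Indeed, $p_i-v_i$ and $q_i-v_i$ never have opposite signs.

**Theorem 4** (Tutte–Berge formula [2]). *A maximum matching in an $n$-vertex graph $G$ has size $\min_S \frac12\big(n+|S|-o(G-S)\big)$, where $S$ ranges over all vertex sets and $o(G-S)$ is the number of components of $G-S$ with an odd number of vertices.*

## 3 Bottleneck Matching

Let $n$ be even. List the edge lengths of each perfect matching of $P$ in non-increasing order, and let $M$ be a matching whose list is lexicographically smallest. Then $M$ is a bottleneck matching.

Fix $(a,b)\in M$ and put $U=R(a,b)\cap P$. We must show that $|U|\le 9$ in the Gabriel setting and $|U|\le6$ in the triangular setting. For $u\in U$, call the point $u^*$ matched to $u$ a *partner*, and set
$$\rho(u)=\max\{d(a,b),\,d(u,u^*)\}.$$

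**Lemma 5** (the exchange argument of [10]). *The distance from $u^*$ to $a$, to $b$, and to every other partner is at least $\rho(u)$.*

*Proof.* By the choice of $M$, we cannot rematch some of its edges so that every new edge is shorter than the longest edge removed. By Observation 2, each of the following replacements would do so.

If $d(u^*,a)<\rho(u)$, replace $(a,b),(u,u^*)$ by $(a,u^*),(b,u)$. The case of $b$ is symmetric. It follows that $u^*\notin U$, so different points of $U$ lie on different edges of $M$.

If $d(u^*,v^*)<\rho(u)$ for some $v\in U\setminus\{u\}$, replace $(a,b),(u,u^*),(v,v^*)$ by $(a,u),(b,v),(u^*,v^*)$. ∎

### 3.1 Proof for 9-GG

Take $D[a,b]$ to be the unit disk centered at the origin. By Lemma 5 and the parallelogram law, every partner satisfies
$$\|u^*\|^2=\tfrac12\big(|u^*a|^2+|u^*b|^2\big)-1\ \ge\ 3,$$
and so $\|u^*\|>5/3$.

Suppose there are ten partners. Then two of them, $u^*$ and $v^*$, subtend an angle of at most $36^\circ$ at the origin. Let $w=\max\{3,\|u^*\|,\|v^*\|\}$. Since $u$ and $v$ lie in the unit disk, Lemma 5 gives
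$$|u^*v^*|\ \ge\ \max\{2,\ \|u^*\|-1,\ \|v^*\|-1\}=w-1 .$$
On the other hand, $\cos 36^\circ>4/5$, so the law of cosines gives
$$|u^*v^*|^2\le g(\|u^*\|,\|v^*\|),\qquad\text{where } g(\alpha,\beta)=\alpha^2+\beta^2-\tfrac85\alpha\beta .$$
The function $g$ is convex and symmetric, so its maximum on the square $[5/3,w]^2$ is attained at a corner. Since $w\ge3$,
$$g(\tfrac53,\tfrac53)<g(w,w)=\tfrac25w^2<\left(\tfrac23w\right)^2\le(w-1)^2,$$
$$g(\tfrac53,w)=(w-1)^2-\left(\tfrac23w-\tfrac{16}9\right)<(w-1)^2 .$$
Thus $|u^*v^*|<w-1$, a contradiction. Therefore $|U|\le 9$. ∎

### 3.2 Proof for 6-TD

Scale so that $d(a,b)=1$, and pass to barycentric coordinates in $t(a,b)$ by replacing $y_i$ with $\max(a_i,b_i)-y_i$. The coordinates now sum to $1$, and $d(p,q)=\max_i|p_i-q_i|$ still holds. The corners of the triangle are the unit vectors $e_1,e_2,e_3$, and points of $U$ have positive coordinates. One of $a,b$ is a corner and the other lies on the opposite side, so we may assume $a=e_1$ and $b=(0,b_2,b_3)$ with $0<b_2,b_3<1$.

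Let $s=u^*$ be a partner.

**Claim 1.** *Some coordinate of $s$ is at least $1$.*

Otherwise all coordinates of $s$ lie in $(-1,1)$. If $s_1>0$, then $d(s,a)<1$. If $s_1\le0$, then $s_2,s_3\in(0,1)$, and so $d(s,b)<1$. Both contradict Lemma 5.

**Claim 2.** *If $s_i\ge1$, then $d(s,e_i)<d(s,u)$.*

By symmetry take $i=1$. Since $s_2+s_3\le0$,
$$d(s,e_1)=\max\{s_1-1,\,-s_2,\,-s_3\}<\max\{s_1-u_1,\ u_2-s_2,\ u_3-s_3\}\le d(s,u).$$

As $a=e_1$, Claim 2 and Lemma 5 exclude $s_1\ge1$. Every partner therefore lies in one of the half-planes $y_2\ge1$ and $y_3\ge1$. The half-plane $y_i\ge1$ is a union of three closed cones with apex $e_i$. If two partners $u^*,v^*$ lay in one of these six cones, Observation 3 and Claim 2 would give
$$d(u^*,v^*)\le\max\{d(u^*,e_i),d(v^*,e_i)\}<\max\{d(u^*,u),d(v^*,v)\},$$
contrary to Lemma 5. Therefore $|U|\le6$. ∎

### 3.3 Tightness

We construct sets consisting of $a$, $b$, points $u\in R(a,b)$, and one point $u^*$ for each $u$. Each $u^*$ will be at distance exactly $d(a,b)$ from $u$ and farther from every other point. The only bottleneck matching then consists of $(a,b)$ and the edges $(u,u^*)$. This remains true if we add distant pairs of close points, so the examples can be made arbitrarily large.

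For 8-GG, let $a=(-1,0)$ and $b=(1,0)$. Put nine points $u$ on the unit circle at angles $10^\circ+j\cdot40^\circ$, and let $u^*=3u$. The unique point of the unit disk nearest to $u^*$ is $u$, at distance $2$. Any two of the points $u^*$ are at distance at least $6\sin20^\circ>2$.

For 5-TD, use the coordinates of Section 3.2 with $a=e_1$ and $b=(0,\frac12,\frac12)$. For small $\varepsilon>0$, take the three pairs below and their images under exchanging the last two coordinates.

| $u$ | $u^*-u$ | limit of $u^*$ as $\varepsilon\to0$ |
|---|---|---|
| $(4\varepsilon,\,1-5\varepsilon,\,\varepsilon)$ | $(0.9,\,0.1,\,-1)$ | $(0.9,\,1.1,\,-1)$ |
| $(2\varepsilon,\,1-4\varepsilon,\,2\varepsilon)$ | $(-0.2,\,1,\,-0.8)$ | $(-0.2,\,2,\,-0.8)$ |
| $(\varepsilon,\,1-5\varepsilon,\,4\varepsilon)$ | $(-1,\,0.6,\,0.4)$ | $(-1,\,1.6,\,0.4)$ |

Each listed limit is at distance at least $1.1$ from the other five limits and from $a$, $b$ and $e_3$. Each listed $u^*$ is at distance more than $1$ from the other two listed points $u$, as the third, second and first coordinate, respectively, shows. A small perturbation gives general position and preserves both the unique bottleneck matching and the six interior points.

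This completes the proof of Theorem 1(a).

## 4 Maximum Matching

Let $Q$ be a finite point set and let $T$ be a minimum spanning tree of $Q$ with respect to $d$. We use two standard properties.

- **(T1)** For $p,q\in Q$, no edge on the path from $p$ to $q$ in $T$ is longer than $d(p,q)$. Otherwise we could exchange that edge for $(p,q)$.
- **(T2)** If $(a,b)\in T$, then $R(a,b)$ contains no point $y$ of $Q$. Otherwise, by Observation 2, exchanging $(a,b)$ for one of $(a,y)$ and $(b,y)$ would give a shorter tree.

**Theorem 6.** *Let $x\notin Q$, and in the triangular setting let $Q\cup\{x\}$ be in general position. Then $x\in R(a,b)$ for at most three edges $(a,b)$ of $T$.*

### 4.1 Proof of Theorem 6

Take $x$ as the origin. Let $F$ be the set of edges $(a,b)\in T$ with $x\in R(a,b)$, and assume $F\neq\emptyset$. By an *endpoint* we mean an endpoint of an edge of $F$.

The forest $T-F$ has $|F|+1$ components, and each contains an endpoint. From each component choose an endpoint nearest to $x$, and call the chosen set $X$. It suffices to show that $|X|\le4$.

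**Lemma 7.** *For distinct $p,q\in X$ there is an edge $(a,b)\in F$ with $d(p,q)\ge d(a,b)$ and $\|a\|\ge\|p\|$.*

*Proof.* Let $(a,b)$ be the edge by which the tree path from $p$ to $q$ leaves the component of $p$, with $a$ in that component. The first inequality is (T1), and the second is the choice of $p$. ∎

**Disks.** Let $r$ be a point of $X$ nearest to $x$. Then no endpoint is nearer to $x$ than $r$. Each $(a,b)\in F$ has $\angle axb\ge90^\circ$, that is, $|ab|^2\ge\|a\|^2+\|b\|^2$. Lemma 7 therefore gives
$$|pq|^2\ \ge\ \|p\|^2+\|r\|^2\qquad\text{for all distinct }p,q\in X. \tag{1}$$

Taking $q=r$ in (1) shows that $\angle pxr\ge90^\circ$ for every $p\in X\setminus\{r\}$. So these points lie in a closed half-plane with $x$ on its boundary.

Since $\|r\|>0$, inequality (1) also gives $|pq|>\max\{\|p\|,\|q\|\}$, and hence $\angle pxq>60^\circ$, for all distinct $p,q\in X$. A closed half-plane holds at most three directions that are pairwise more than $60^\circ$ apart. Thus $|X|\le4$.

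**Triangles.** For distinct $p,q\in X$, Lemma 7 and Observation 2 give $d(p,q)\ge d(a,b)>\|a\|\ge\|p\|$, and likewise $d(p,q)>\|q\|$. By Observation 3, the points of $X$ lie in different cones with apex $x$. So it suffices to show that the endpoints occupy at most four cones.

Use the coordinates of Section 2. No point of $Q$ has a zero coordinate. Let $A_i$ be the cone in which only coordinate $i$ is positive, and $B_i$ the cone in which only coordinate $i$ is negative. If $(a,b)\in F$, then $\max(a_i,b_i)>0$ for every $i$. Hence $a\in A_i$ forces $b\in B_i$.

Suppose that two of $A_1,A_2,A_3$ contain endpoints. Then, after relabeling, $F$ has edges $(a,b)$ and $(a',b')$ with
$$a\in A_1,\quad b\in B_1,\quad a'\in A_2,\quad b'\in B_2,$$
and by symmetry we may assume $b_3<b'_3$.

- If $b_2<a'_2$, then $b\in R(a',b')$, because also $b_1<0<b'_1$ and $b_3<b'_3$.
- If $a'_2<b_2$, then $a'\in R(a,b)$, because also $a'_1<0<a_1$ and $a'_3<0<b_3$.

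Both cases contradict (T2). So the endpoints lie in $B_1$, $B_2$, $B_3$ and at most one other cone, and $|X|\le4$. ∎

### 4.2 Lower Bounds

Let $G$ be $k$-GG or $k$-TD with $k\le2$. Consider a set $S\subseteq P$ of size $s$, and let $m$ be the number of components of $G-S$. We claim that
$$(k+1)(m-1)\le 3s. \tag{2}$$

This is trivial if $m\le1$. Otherwise let $T$ be a minimum spanning tree of $Q=P\setminus S$. At least $m-1$ of its edges join different components of $G-S$. Such an edge is not in $G$, so its region contains at least $k+1$ points of $P$, and by (T2) they all belong to $S$. By Theorem 6, each point of $S$ is counted at most three times. This proves (2).

Since $m+s\le n$, inequality (2) yields
$$(k+4)(m-1-s)=2\big[(k+1)(m-1)-3s\big]+(2-k)(m-1+s)\le(2-k)(n-1).$$
Consequently
$$\frac{n+s-o(G-S)}2\ \ge\ \frac{(n-1)-(m-1-s)}2\ \ge\ \frac{(k+1)(n-1)}{k+4},$$
and Theorem 4 gives the bound of Theorem 1(b). For $k=2$ and even $n$, a matching of size at least $(n-1)/2$ is perfect. ∎

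### 4.3 Tightness

Take the points $(i,0)$ for $0\le i\le2h$, and the points $(i,\pm1)$ for odd $i$ in that range. Then $n=4h+1$. Call the $h$ points $(i,0)$ with odd $i$ *hubs*.

No two non-hubs $p,q$ are adjacent in $0$-GG. If both lie on the axis, a hub lies between them. Otherwise we may assume $p=(i,1)$. If $q$ is on or below the axis, then $D[p,q]$ contains $(i,0)$. If $q=(j,1)$, say with $j\ge i+2$, then $D[p,q]$ contains $(i+1,0)$.

Every edge therefore meets a hub, and no matching has more than $h=(n-1)/4$ edges. This completes the proof of Theorem 1(b).

## 5 Conclusions

We reproved Theorem 1 from three elementary facts:

- The partners of the points in $D[a,b]$ are more than $36^\circ$ apart, seen from its center.
- The partners of the points in $t(a,b)$ lie in six cones, at most one in each.
- Deleting the tree edges whose regions contain $x$ leaves at most four components, because their endpoints nearest to $x$ must lie in well-separated directions.

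These arguments do not decide whether the bound $2(n-1)/5$ is tight for $1$-GG or $1$-TD.
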